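\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{cite}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\e}{\varepsilon}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\newcommand{\PV}{\mathop{\rm PV}\nolimits}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title[A short proof of well-posedness for the Muskat problem]
{A short proof of well-posedness for the Muskat problem in subcritical $L_p$-Sobolev spaces}
\author{Claude}
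\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Abels and Matioc, the two-dimensional Muskat problem with arbitrary viscosities is locally
well-posed in $W^s_p(\R)$, $1<p<\infty$, $1+1/p<s<2$, under the Rayleigh-Taylor condition, and its solutions are
analytic for positive times. We give a short proof of the full theorem.
The singular integrals in the problem are reduced to the Hilbert transform modulo compact operators,
and the linearized problem is solved by a Neumann series.
Neither bounds for singular integrals on Lipschitz graphs nor partitions of unity are needed.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:1}

This paper is concerned with the system
\begin{equation}\label{P}
\frac{df}{dt}=\bB(f)[\omega],\qquad (1+a_\mu\bA(f))[\omega]=-C_\Theta f'\qquad\text{for $t\geq0$},\qquad f(0)=f_0,
\end{equation}
for real-valued functions $f(t,x)$ and $\omega(t,x)$, $x\in\R$. The prime stands for $\partial_x$, and
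\begin{align*}
\bA(f)[\omega](x)&:=\frac1\pi\PV\int_\R\frac{yf'(x)-(f(x)-f(x-y))}{y^2+(f(x)-f(x-y))^2}\,\omega(x-y)\,dy,\\[1ex]
\bB(f)[\omega](x)&:=\frac1\pi\PV\int_\R\frac{y+f'(x)(f(x)-f(x-y))}{y^2+(f(x)-f(x-y))^2}\,\omega(x-y)\,dy,
\end{align*}
with principal values at zero and at infinity.
This is the Muskat problem for two fluids that fill a planar porous medium and are separated by the graph of $f(t)$.
If $\mu_\pm$ and $\rho_\pm$ are the viscosities and densities of the upper ($+$) and lower ($-$) fluid,
$\mathsf k$ is the permeability, $\mathsf g$ the gravity, and $V$ the vertical velocity of the whole system, then
\[
a_\mu=\frac{\mu_--\mu_+}{\mu_-+\mu_+},\qquad C_\Theta=\frac{\mathsf k\Theta}{\mu_-+\mu_+},\qquad
\Theta=\mathsf g(\rho_--\rho_+)+\frac{\mu_--\mu_+}{\mathsf k}V.
\]
We use only that $|a_\mu|<1$ and that $C_\Theta$ has the sign of $\Theta$.

\subsection*{The phase space for \eqref{P}}
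The equations are invariant under the scaling $f\mapsto\lambda^{-1}f(\lambda t,\lambda x)$, for which $W^{1+1/p}_p(\R)$ is critical.
Throughout the paper
\[
1<p<\infty\qquad\text{and}\qquad 1+1/p<s<2,
\]
and we look for solutions with $f(t)\in W^s_p(\R)$ and $\omega(t)\in W^{s-1}_p(\R)$.
We shall see that for each $f\in W^s_p(\R)$ the second equation in \eqref{P} has exactly one solution $\omega(f)\in W^{s-1}_p(\R)$.
The interfaces that satisfy the Rayleigh-Taylor condition form the set
\[
\cO:=\{f\in W^s_p(\R)\,:\,C_\Theta+a_\mu\Phi(f)>0\},\qquad\text{where}\quad\Phi(f):=\bB(f)[\omega(f)].
\]

\subsection*{Summary of known results}
The model goes back to Muskat \cite{Mu34}.
For $a_\mu=0$, local well-posedness is known in $H^3$ \cite{CG07}, in $W^2_p\cap L_2$ \cite{CGSV17}, and in $H^s$ with $s>3/2$ \cite{MBV19}.
In this case Alazard and Lazar \cite{AL20} found a simple $L_2$-based proof by extracting the principal part of the equation through paralinearization.
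For $a_\mu\neq0$, the $L_2$-theory was developed in \cite{CCG11,BCS16,MBV18}, and it now covers all subcritical exponents in every dimension \cite{NP20,MP26}.
The spaces $W^s_p(\R)$ were treated by Abels and Matioc \cite{AM22}.
Very recently Abels, Matioc, and Walker \cite{AMW26} reached the critical space $B^{1+1/p}_{p,1}(\R)$.

The proof in \cite{AM22} starts from an $L_p$-version of Murai's theorem \cite{TM86} on singular integrals of Calder\'on type
and derives a series of estimates for a family of multilinear operators.
The equation for $\omega$ is solved first in $L_p$, by localization arguments that differ for $p<2$ and $p>2$, and then in $W^{s-1}_p$.
Parabolicity is obtained by freezing coefficients on a partition of unity, along two homotopies.
Multilinear estimates and localization are also the basis of \cite{MP26,AMW26}.

\subsection*{Main result and strategy of proof}
Our aim is a simpler proof of the main theorem of \cite{AM22}, which reads as follows.
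The symbol ${\rm C}^\omega$ refers to real-analytic maps.

\begin{thm}[Abels--Matioc]\label{MT}
Let $1<p<\infty$, $1+1/p<s<2$, and $\Theta>0$. Then $\cO$ is open in $W^s_p(\R)$, and we have:
\begin{itemize}
\item[(i)] {\em (Well-posedness)} For every $f_0\in\cO$, problem \eqref{P} has exactly one maximal solution
\[
f=f(\cdot;f_0)\in{\rm C}([0,T_+),\cO)\cap{\rm C}^1([0,T_+),W^{s-1}_p(\R)),\qquad T_+=T_+(f_0)\in(0,\infty],
\]
and these solutions form a semiflow on $\cO$.
\item[(ii)] {\em (Parabolic smoothing)} The function $(t,x)\mapsto f(t,x)$ is real-analytic on $(0,T_+)\times\R$,
and $f\in{\rm C}^\omega((0,T_+),W^k_p(\R))$ for all $k\in\mathbb N$.
\end{itemize}
\end{thm}

Let $H$ be the Hilbert transform and $|D|:=H\partial_x$. The proof rests on three observations.
\begin{itemize}
\item A product of two increments, such as $(v(\cdot-y)-v)(w(\cdot-y)-w)$, has norm $O(|y|^{s-1-1/p})$ in $W^{s-1}_p$.
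It is therefore absolutely integrable against $dy/y$ near $y=0$.
As a result, the integrands which have a principal value form a Banach algebra.
Inversion in this algebra shows that $\bA$ and $\bB$ are analytic in $f$.
The same estimate shows that $\bA(f)$ and $\bB(f)-H$ are compact on $W^{s-1}_p(\R)$.
\item Compactness reduces the equation for $\omega$ to a question of injectivity.
It also gives a global formula $\partial\Phi(f)=-\alpha|D|-\beta\partial_x+{}$compact, where $\alpha>0$ is the Rayleigh-Taylor condition.
\item The resolvent of such an operator is given by a Neumann series around that of the single Fourier multiplier $-N|D|$, with $N$ large.
The perturbation need not be small in norm, but one of its powers is.
\end{itemize}

Apart from basic functional analysis and standard properties of Sobolev spaces, we use the theorems of M.~Riesz and Mikhlin,
the Plemelj formula, and the abstract parabolic theory of \cite{L95}. No result on the Muskat problem is assumed.

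Several ideas are borrowed.
The reduction to an abstract parabolic problem and the last step of the proof follow \cite{AM22}.
This includes the uniqueness argument and the use of the parameter trick of \cite{An90,ES96}.
The functions $\alpha$ and $-\beta$ occur in \cite{AM22} as frozen coefficients, and there too injectivity is reduced to $L_2$.
In $L_2$ we use a complex form of the Rellich identity, cf.\ \cite{Ve84,MBV18}.
Compactness of the double layer potential on bounded ${\rm C}^1$-boundaries \cite{FJR78}, the calculus of singular integral operators modulo compact operators \cite{GK92},
and analytic dependence of the Cauchy integral on the curve, see e.g.\ \cite{LP99}, are well known in other function spaces.
Proposition~\ref{P:G} is related to known results on compact perturbations of generators \cite{DS88} and on products of non-commuting sectorial operators \cite{We98}.

\subsection*{Organization of the paper}
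Section~\ref{Sec:2} contains the analysis of the singular integrals, and Section~\ref{Sec:3} the solution of the equation for $\omega$.
Parabolicity and Theorem~\ref{MT} are proved in Section~\ref{Sec:4}.

\section{Preliminaries}\label{Sec:2}

After recalling some textbook facts, we introduce the algebra mentioned above.
The two results needed later are Lemma~\ref{L:AN} and Lemma~\ref{L:CO}.

\subsection*{Notation}
Function spaces written with the argument $(\R)$ consist of real-valued functions on the line.
Without it they consist of complex-valued functions.
We identify a function with the operator of multiplication by it, and we set $\tau_yv:=v(\cdot-y)$,
\[
X:=W^{s-1}_p,\qquad X_1:=W^s_p,\qquad\e:=s-1-1/p\in(0,1).
\]
The norms are $\|v\|_X:=\|v\|_p+[v]$ and $\|h\|_{X_1}:=\|h\|_X+\|h'\|_X$, where
\[
[v]^p:=\int_\R\frac{\|v-\tau_\xi v\|_p^p}{|\xi|^{1+(s-1)p}}\,d\xi.
\]
Both spaces are reflexive and contain ${\rm C}^\infty_0$ as a dense subspace, and the translations act on them as a strongly continuous group of isometries.
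Moreover, $X_1\hookrightarrow W^1_p\hookrightarrow X\hookrightarrow{\rm C}^\e$, where ${\rm C}^\e$ is the space of bounded $\e$-H\"older functions, see \cite{Tr83}.
In particular, the elements of $X$ vanish at infinity. The definition of the norm gives
\begin{equation}\label{prod}
\|vw\|_X\leq\|v\|_\infty\|w\|_X+[v]\,\|w\|_\infty,\qquad v\in\bC+X,\ w\in X,
\end{equation}
so $X$ is an algebra. Furthermore,
\begin{equation}\label{RK}
\text{multiplication by $v\in X$ is compact from $W^1_p$ to $X$ and from $X$ to $L_p$.}
\end{equation}
For $v\in{\rm C}^\infty_0$ this is the Rellich-Kondrachov theorem, and the general case follows by density.

\subsection*{The Hilbert transform}
Let
\[
H_{\delta,R}v:=\frac1\pi\int_{\delta<|y|<R}\tau_yv\,\frac{dy}y,\qquad0<\delta<R<\infty.
\]
By M.~Riesz's theorem, these operators are uniformly bounded on $L_q$, $1<q<\infty$, and converge strongly as $\delta\to0$ and as $R\to\infty$, see \cite[Section~5.1]{Gr14}.
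This defines $H_{\delta,\infty}$ and $H=H_{0,\infty}$. The symbol of $H$ is $-i\,{\rm sign}\,\xi$, so $H^2=-1$.
By Mikhlin's theorem \cite[Section~6.2]{Gr14}, a Fourier multiplier with symbol $a\in{\rm C}^1(\R\setminus\{0\})$ has norm at most
$C_p\sup_{\xi\neq0}(|a(\xi)|+|\xi a'(\xi)|)$ on $L_p$.
All these operators commute with translations.
Hence the bounds hold on $X$ as well and, by dominated convergence in the integral defining $[\,\cdot\,]$, so does the strong convergence.
Finally, the distributional derivative of the kernel of $H_{\delta,\infty}$ is a finite measure, so that
\begin{equation}\label{tail}
H_{\delta,\infty}\in\cL(L_p,W^1_p),\qquad\delta>0.
\end{equation}

\subsection*{An algebra of integrands}
Let $\cM$ be the space of all continuous maps $b:\R\to X$, $y\mapsto b_y$, for which
\[
I_\delta(b):=\int_{\delta<|y|<1}b_y\,\frac{dy}y
\]
converges in $X$ as $\delta\to0$ and
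\[
\|b\|_\cM:=\sup_y\|b_y\|_X+\sup_{y\neq0}\frac{\|b_y-b_0\|_\infty}{|y|^\e}+\sup_{0<\delta<1}\|I_\delta(b)\|_X<\infty.
\]
This is a Banach space. We regard $v\in X$ as a constant element of $\cM$, and we write
\[
\tau v:=(\tau_yv)_{y\in\R},\qquad mv:=(m_yv)_{y\in\R},\qquad\text{where}\quad m_yv:=\int_0^1\tau_{ty}v\,dt.
\]

\begin{lemma}\label{L:M}
\begin{itemize}
\item[(i)] The maps $v\mapsto\tau v$ and $v\mapsto mv$ belong to $\cL(X,\cM)$, and $\PV\int_\R m_yv\,dy/y=\pi Hv$ in $X$.
\item[(ii)] The product $(bc)_y:=b_yc_y$ is a bounded bilinear map $\cM\times\cM\to\cM$.
If $b\in\cM$ is real-valued, then $1+ib$ is invertible in the unital Banach algebra $\bC\oplus\cM$.
\item[(iii)] If $b\in\cM$ and $b_0=0$, then
\[
\lim_{\delta\to0}\ \sup_{\|c\|_\cM\leq1}\Big\|\PV\int_{|y|<\delta}b_yc_y\,\frac{dy}y\Big\|_X=0.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from $X\hookrightarrow{\rm C}^\e$, the properties of $H_{\delta,R}$, and the identity
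\[
\int_{\delta<|y|<R}m_yv\,\frac{dy}y=\pi\int_0^1H_{t\delta,tR}v\,dt.
\]

Let $b,c\in\cM$. By \eqref{prod},
\begin{equation}\label{key}
\|(b_y-b_0)(c_y-c_0)\|_X\leq4|y|^\e\|b\|_\cM\|c\|_\cM,
\end{equation}
and only the first two suprema in the norms are used here.
Since $1/y$ is odd, on each set $A=\{\eta<|y|<\delta\}$ with $0<\eta<\delta\leq1$ we have
\[
\int_Ab_yc_y\,\frac{dy}y=b_0\int_Ac_y\,\frac{dy}y+c_0\int_Ab_y\,\frac{dy}y+\int_A(b_y-b_0)(c_y-c_0)\,\frac{dy}y.
\]
The last integral converges as $\eta\to0$ and has norm at most $C\delta^\e\|b\|_\cM\|c\|_\cM$.
Taking $\delta=1$ we obtain $bc\in\cM$ and $\|bc\|_\cM\leq C\|b\|_\cM\|c\|_\cM$, the bounds for the first two suprema being clear.
If $b_0=0$, we let first $\eta\to0$ and then $\delta\to0$ to obtain (iii).

Now let $b$ be real-valued and $g_y:=(1+ib_y)^{-1}$. The function $t\mapsto(1+it)^{-1}$ is $1$-Lipschitz on $\R$, so
\begin{equation}\label{lip}
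\|g_y-1\|_X\leq\|b_y\|_X\qquad\text{and}\qquad\|g_y-g_0\|_\infty\leq\|b_y-b_0\|_\infty.
\end{equation}
The identity $g_y-g_{y'}=-ig_yg_{y'}(b_y-b_{y'})$ shows that $g-1:\R\to X$ is continuous and that
\[
g_y-g_0=-ig_0^2(b_y-b_0)-ig_0(g_y-g_0)(b_y-b_0).
\]
The last term is $O(|y|^\e)$ in $X$, as in \eqref{key}. Hence $I_\delta(g-1)$ converges, and $g-1\in\cM$.
\end{proof}

\subsection*{Analyticity and compactness of the singular integral operators}
Given $f\in W^s_p(\R)$, we put $z(x):=x+if(x)$ and
\[
\bS(f)[w](x):=\frac1\pi\PV\int_\R\frac{w(x-y)}{z(x)-z(x-y)}\,dy,\qquad\bK(f):=z'\bS(f)-H.
\]
Taking real and imaginary parts of the kernel, we find for real-valued $\omega$ that
\begin{equation}\label{AB}
\bA(f)[\omega]=\im\bK(f)[\omega],\qquad\bB(f)[\omega]=H\omega+\re\bK(f)[\omega].
\end{equation}
The link with $\cM$ is the formula
\begin{equation}\label{mean}
m_yh'=\frac{h-\tau_yh}y,\qquad\text{which implies}\quad\|m_yh'\|_X\leq\frac{2\|h\|_X}{|y|},\qquad h\in X_1.
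\end{equation}
Using Lemma~\ref{L:M} for $|y|<1$ and \eqref{mean} for $|y|>1$, we see that
\[
J(b,h):=\frac1\pi\PV\int_\R b_y\,m_yh'\,\frac{dy}y
\]
defines a bounded bilinear map $J:\cM\times X_1\to X$. From now on
\[
g:=(1+i\,mf')^{-1}\in1+\cM,\qquad\text{so that}\quad g_0=1/z'\quad\text{and}\quad g=1-ig\,mf'.
\]

\begin{lemma}\label{L:AN}
We have $\bS,\bK\in{\rm C}^\omega(W^s_p(\R),\cL(X))$ and
\begin{equation}\label{dS}
\partial\bS(f)[h][w]=-iJ(g^2\,\tau w,h).
\end{equation}
In particular, $\bA,\bB\in{\rm C}^\omega(W^s_p(\R),\cL(W^{s-1}_p(\R)))$.
\end{lemma}

\begin{proof}
By \eqref{mean}, $z-\tau_yz=y/g_y$. Therefore
\[
\bS(f)[w]=\frac1\pi\PV\int_\R g_y\,\tau_yw\,\frac{dy}y=Hw-iJ(g\,\tau w,f),
\]
where the principal value exists in $X$, and hence pointwise.
The last term is a bounded trilinear function of $(g,w,f)\in(\bC\oplus\cM)\times X\times X_1$.
Inversion in a Banach algebra is analytic, so $g$ depends analytically on $f$, with derivative $h\mapsto-ig^2\,mh'$.
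This proves analyticity. Since $J(b\,mh',f)=J(b\,mf',h)$, the product rule gives
\[
\partial\bS(f)[h][w]=-iJ\big((g-ig^2\,mf')\tau w,h\big)=-iJ(g^2\,\tau w,h).\qedhere
\]
\end{proof}

\begin{lemma}\label{L:CO}
Let $f\in W^s_p(\R)$, $v\in X$, and $b\in\cM$. The following operators are compact:
\begin{itemize}
\item[(i)] $\bK(f):X\to X$;
\item[(ii)] $vH-Hv:X\to X$;
\item[(iii)] $[h\mapsto J(b,h)-b_0Hh']:X_1\to X$.
\end{itemize}
\end{lemma}

\begin{proof}
Applied to $w\in X$ or $h\in X_1$, the three operators are the principal value integrals of
\[
(z'g_y-1)\,\tau_yw,\qquad(v-\tau_yv)\,\tau_yw,\qquad(b_y-b_0)\,m_yh'
\]
against $dy/(\pi y)$. In each case the first factor belongs to $\cM$ and vanishes at $y=0$.
By Lemma~\ref{L:M}, the contribution of $|y|<\delta$ tends to zero in operator norm as $\delta\to0$.
It thus suffices to prove that the contributions of $|y|>\delta$ are compact. They are
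\[
if'H_{\delta,\infty}w+\int_\R k_y\,\tau_yw\,dy,\qquad vH_{\delta,\infty}w-H_{\delta,\infty}(vw),\qquad
h\int_\R\ell_y\,dy-\int_\R\ell_y\,\tau_yh\,dy,
\]
where $k_y=\ell_y=0$ for $|y|\leq\delta$ and
\begin{equation}\label{kl}
k_y:=\frac{z'(g_y-1)}{\pi y},\qquad\ell_y:=\frac{b_y-b_0}{\pi y^2}\qquad\text{for $|y|>\delta$}.
\end{equation}
By \eqref{lip} and \eqref{mean}, both kernels are $O(y^{-2})$ in $X$, so they lie in $L_1(\R,X)$.

In view of \eqref{RK} and \eqref{tail}, it remains to show that $w\mapsto\int_\R k_y\,\tau_yw\,dy$ is compact on $X$ for every $k\in L_1(\R,X)$.
The norm of this operator is at most $C\|k\|_{L_1(\R,X)}$.
By linearity and density we may therefore assume that $k_y=\varphi(y)u$ with $\varphi\in{\rm C}^\infty_0$ and $u\in X$.
Then the operator is $w\mapsto u\,(\varphi*w)$, which is compact by \eqref{RK}.
\end{proof}

\section{On the invertibility of $\lambda-\bA(f)$}\label{Sec:3}

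Since $\bA(f)$ is compact, we can solve the equation for $\omega$ directly in $W^{s-1}_p(\R)$, for all $p$ at once.

\begin{thm}\label{T:INV}
If $f\in W^s_p(\R)$, $\lambda\in\R$, and $|\lambda|\geq1$, then $\lambda-\bA(f)$ is an isomorphism of $W^{s-1}_p(\R)$.
\end{thm}

\begin{proof}
Let $\omega\in W^{s-1}_p(\R)$ satisfy $\bA(f)[\omega]=\lambda\omega$.
By \eqref{AB}, Lemma~\ref{L:CO}~(i), and the Fredholm alternative, it suffices to show that $\omega=0$.\medskip

\noindent{\em Step 1: $\omega\in L_2$.} For $w\in X$ we have
\begin{equation}\label{Kq}
\bK(f)[w]=if'H_{1,\infty}w+\int_\R k_y\,\tau_yw\,dy,
\end{equation}
where $k_y$ is given by \eqref{kl} for $|y|>1$, and $k_y:=(z'g_y-1)/(\pi y)$ for $0<|y|<1$.
In the latter range $\|k_y\|_\infty\leq C|y|^{\e-1}$ and $\|k_y\|_p\leq C|y|^{-1}$, hence $\|k_y\|_{2p}\leq C|y|^{\e/2-1}$.
Consequently,
\[
\|f'\|_\infty+\|f'\|_{2p}+\int_\R\big(\|k_y\|_\infty+\|k_y\|_{2p}\big)\,dy<\infty.
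\]
By the inequalities of H\"older and Minkowski, the right-hand side of \eqref{Kq} is a bounded operator on $L_2$.
It also maps $L_q$ into $L_{\tilde q}$ whenever $2<q<\infty$ and $1/\tilde q=1/q+1/(2p)$.
We apply this repeatedly to $\omega=\lambda^{-1}\im\bK(f)[\omega]$, starting from $q=p$, as long as $q>2$.
After finitely many steps we have $\omega\in L_q$ for some $q\in(1,2]$. Since $\omega$ is bounded, $\omega\in L_2$.\medskip

\noindent{\em Step 2: The Rellich identity.} For $w\in{\rm C}^\infty_0$, the function
\[
F(\zeta):=\frac1\pi\int_\R\frac{w(\xi)}{\zeta-z(\xi)}\,d\xi
\]
is holomorphic off the ${\rm C}^1$-curve $z(\R)$ and is $O(1/|\zeta|)$ at infinity.
It is a Cauchy integral with the compactly supported H\"older density $w/z'$.
By the Plemelj formula \cite[Chapter~2]{Mu53}, $F$ extends continuously to the curve from above and from below, with boundary values $\bS(f)[w]\mp iw/z'$.
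Cauchy's theorem, applied to $F^2$ on either side, gives
\begin{equation}\label{Rel}
\int_\R\big(Hw+\bK(f)[w]\mp iw\big)^2\,\frac{dx}{z'}=0.
\end{equation}
By Step 1 and density, \eqref{Rel} holds for all $w\in L_2$, and in particular for $w=\omega$.
In this case $H\omega+\bK(f)[\omega]=B+i\lambda\omega$ with $B:=\bB(f)[\omega]$, and the real part of \eqref{Rel} reads
\begin{equation}\label{Rel2}
\int_\R\frac{B^2+2tf'B\omega-t^2\omega^2}{1+f'^2}\,dx=0\qquad\text{for $t=\lambda\mp1$}.
\end{equation}
Eliminating the mixed term from these two equations, we get
\[
\int_\R\frac{B^2+(\lambda^2-1)\omega^2}{1+f'^2}\,dx=0.
\]
Hence $B=0$. One of the two values of $t$ is nonzero, so \eqref{Rel2} yields $\omega=0$.
\end{proof}

\section{The evolution problem for the interface}\label{Sec:4}

Let $\Theta>0$. As $|a_\mu|<1$, Theorem~\ref{T:INV} shows that $1+a_\mu\bA(f)$ is invertible.
By Lemma~\ref{L:AN}, the function $\omega(f)=-C_\Theta(1+a_\mu\bA(f))^{-1}[f']$ depends analytically on $f$.
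Thus \eqref{P} is equivalent to
\begin{equation}\label{EP}
\frac{df}{dt}=\Phi(f),\quad f(0)=f_0,\qquad\text{with}\quad\Phi\in{\rm C}^\omega(W^s_p(\R),W^{s-1}_p(\R)).
\end{equation}
For $f\in\cO$, the positive continuous function $C_\Theta+a_\mu\Phi(f)$ tends to $C_\Theta>0$ at infinity, so its infimum is positive.
Since $\Phi$ is continuous with values in $L_\infty$, the set $\cO$ is open.

Let $E_1\hookrightarrow E_0$ be a dense embedding of Banach spaces.
We call $A\in\cL(E_1,E_0)$ {\em sectorial} if, after complexification, there are $\lambda_0,C>0$ such that $\lambda-A:E_1\to E_0$ is bijective and
\[
|\lambda|\,\|h\|_{E_0}+\|h\|_{E_1}\leq C\|(\lambda-A)h\|_{E_0},\qquad h\in E_1,
\]
whenever $\re\lambda\geq\lambda_0$.
Equivalently, $A$ with domain $E_1$ generates a strongly continuous analytic semigroup on $E_0$, see \cite[Section~I.1.2]{Am95}.
The next theorem states that \eqref{EP} is parabolic in $\cO$. The parameters in it are needed for the smoothing property.

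\begin{thm}\label{T:G}
Let $f\in\cO$, $\kappa_1>0$, and $\kappa_2\in\R$.
Then $\kappa_1\partial\Phi(f)+\kappa_2\partial_x:W^s_p(\R)\to W^{s-1}_p(\R)$ is sectorial.
\end{thm}

We prepare the proof by computing $\partial\Phi(f)$ up to a compact operator.

\begin{lemma}\label{L:LIN}
For each $f\in W^s_p(\R)$ there are $\beta\in W^{s-1}_p(\R)$ and a compact linear operator $K:W^s_p(\R)\to W^{s-1}_p(\R)$ such that
\[
-\partial\Phi(f)=\alpha|D|+\beta\partial_x+K,\qquad\text{where}\quad
\alpha:=\frac{C_\Theta+a_\mu\Phi(f)}{1+f'^2}\in C_\Theta+W^{s-1}_p(\R).
\]
\end{lemma}

\begin{proof}
Put $Z(f):=\bK(f)[\omega(f)]$. By \eqref{AB} we have $\omega(f)=-C_\Theta f'-a_\mu\im Z(f)$, and so
\begin{equation}\label{Phi}
\Phi(f)=-C_\Theta Hf'-a_\mu H[\im Z(f)]+\re Z(f).
\end{equation}
Fix $f$ and consider the following elements of $X$:
\[
\omega:=\omega(f),\qquad W:=\bS(f)[\omega],\qquad\sigma:=\frac{\omega}{1+f'^2}.
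\]
We write $\sim$ between two expressions which are linear in $h\in W^s_p(\R)$ if they differ by a compact operator into $X$.
Formula \eqref{dS} and Lemma~\ref{L:CO}~(i), (iii) give
\begin{align*}
\partial Z(f)[h]&=iWh'-iz'J(g^2\,\tau\omega,h)+\bK(f)[\partial\omega(f)[h]]\\
&\sim iWh'-\frac{i\omega}{z'}Hh'=iWh'-(f'+i)\sigma Hh'.
\end{align*}
We insert this into the derivative of \eqref{Phi} and use Lemma~\ref{L:CO}~(ii) and $H^2=-1$:
\begin{align*}
-\partial\Phi(f)[h]&\sim C_\Theta Hh'+a_\mu H\big[(\re W)h'-\sigma Hh'\big]+(\im W)h'+f'\sigma Hh'\\
&\sim(C_\Theta+a_\mu\re W+f'\sigma)|D|h+(\im W+a_\mu\sigma)h'.
\end{align*}
We take $\beta:=\im W+a_\mu\sigma$.
Finally, $z'W=\Phi(f)+i\bA(f)[\omega]$ and $\omega+a_\mu\bA(f)[\omega]=-C_\Theta f'$, whence
\[
C_\Theta+a_\mu\re W+f'\sigma=C_\Theta+\frac{a_\mu\Phi(f)+f'(a_\mu\bA(f)[\omega]+\omega)}{1+f'^2}=\alpha.\qedhere
\]
\end{proof}

\begin{prop}\label{P:G}
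Let $\alpha,\beta\in\R+W^{s-1}_p(\R)$ with $\inf\alpha>0$, let $K\in\cL(X_1,X)$ be compact, and set $L:=\alpha|D|+\beta\partial_x+K$.
Then $-L\in\cL(X_1,X)$ is sectorial.
\end{prop}

\begin{proof}
{\em Step 1: Comparison with $N|D|$.} The functions $\nu_\pm:=1-(\alpha\pm i\beta)/N$ satisfy
\[
|\nu_\pm|^2=1-\frac{2\alpha}N+\frac{\alpha^2+\beta^2}{N^2}.
\]
We can therefore fix $N>0$ and $\theta\in(0,1)$ such that $\|\nu_\pm\|_\infty\leq\theta$.
For $\re\lambda\geq1$ let
\[
R_\lambda:=(\lambda+N|D|)^{-1},\qquad T_\lambda:=N|D|R_\lambda=1-\lambda R_\lambda.
\]
The symbol $a(\xi)=N|\xi|/(\lambda+N|\xi|)$ of $T_\lambda$ satisfies $|a|\leq1$, $|1-a|\leq1$, and $\xi a'=a(1-a)$.
Moreover, $[\nu_\pm^n]\leq n\theta^{n-1}[\nu_\pm]$. Mikhlin's theorem and \eqref{prod} thus give
\begin{equation}\label{pow}
\|T_\lambda^n\|_{\cL(X)}\leq Cn,\qquad\|\nu_\pm^n\|_{\cL(X)}\leq Cn\theta^n,\qquad n\geq1,
\end{equation}
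with $C$ independent of $n$ and $\lambda$. Since $\partial_x=-H|D|$, we also get
\begin{equation}\label{res}
|\lambda|\,\|R_\lambda w\|_X+\|R_\lambda w\|_{X_1}\leq C\|w\|_X.
\end{equation}
With the complementary projections $P_\pm:=(1\pm iH)/2$ and
\[
Q:=1-\frac{\alpha-\beta H}N=\nu_+P_++\nu_-P_-
\]
we have
\[
(\lambda+L)R_\lambda=1-E_\lambda,\qquad\text{where}\quad E_\lambda:=QT_\lambda-KR_\lambda.
\]
By \eqref{res}, it suffices to show that $1-E_\lambda$ has a uniformly bounded inverse in $\cL(X)$ for large $|\lambda|$.\medskip

\noindent{\em Step 2: Negligible terms.}
For bounded families in $\cL(X)$ we write $\approx$ if their difference tends to zero in norm as $|\lambda|\to\infty$, $\re\lambda\geq1$.
We claim that
\begin{equation}\label{neg}
K'R_\lambda\approx0\quad\text{for compact $K'\in\cL(X_1,X)$},\qquad vT_\lambda\approx T_\lambda v\quad\text{for $v\in X$}.
\end{equation}
Let $\|w_j\|_X\leq1$ and $|\lambda_j|\to\infty$.
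By \eqref{res}, the sequence $R_{\lambda_j}w_j$ is bounded in the reflexive space $X_1$ and tends to zero in $X$.
So it tends to zero weakly in $X_1$, and $K'R_{\lambda_j}w_j\to0$ in $X$. This is the first claim.
For the second we may assume, by density, that $v\in{\rm C}^\infty_0$. Then
\[
T_\lambda v-vT_\lambda=N\lambda R_\lambda K'R_\lambda,\qquad K'h:=|D|(vh)-v|D|h=H(v'h)+(Hv-vH)h'.
\]
This $K'$ is compact by \eqref{RK} and Lemma~\ref{L:CO}~(ii), so the first claim applies.\medskip

\noindent{\em Step 3: The Neumann series.}
As $T_\lambda$ commutes with $H$, \eqref{neg} yields $E_\lambda\approx QT_\lambda\approx T_\lambda Q$.
By Lemma~\ref{L:CO}~(ii), the operator $K_n:=Q^n-(\nu_+^nP_++\nu_-^nP_-)$ is compact on $X$, and hence $K_nT_\lambda=NK_n|D|R_\lambda\approx0$.
For each fixed $n\geq1$ we conclude that
\[
E_\lambda^n\approx Q^nT_\lambda^n\approx(\nu_+^nP_++\nu_-^nP_-)T_\lambda^n.
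\]
By \eqref{pow}, the norm of the right-hand side is at most $Cn^2\theta^n$. We fix $n$ such that this number is less than $1/4$.
Then $\|E_\lambda^n\|_{\cL(X)}\leq1/2$ for large $|\lambda|$, and
\[
(1-E_\lambda)^{-1}=(1+E_\lambda+\dots+E_\lambda^{n-1})(1-E_\lambda^n)^{-1}
\]
exists and is uniformly bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:G}]
For $f\in\cO$ the function $\alpha$ in Lemma~\ref{L:LIN} has a positive infimum.
Apply Proposition~\ref{P:G} with $\kappa_1\alpha$, $\kappa_1\beta-\kappa_2$, and the complexification of $\kappa_1K$.
\end{proof}

To conclude we use the same abstract results as \cite{AM22}, namely \cite[Theorem~8.1.1, Section~8.2, and Theorem~8.3.9]{L95}, in the following form.
For $\gamma\in(0,1)$, the space ${\rm C}^\gamma_\gamma((0,T],E_1)$ consists of the bounded functions $u$ for which $t\mapsto t^\gamma u(t)$ is uniformly $\gamma$-H\"older continuous.
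It contains ${\rm C}^\gamma([0,T],E_1)$.

\begin{thm}[Lunardi]\label{T:L}
Let $E_1\hookrightarrow E_0$ be a dense embedding of real Banach spaces, let $\cU\subset E_1$ and $\Lambda\subset\R^2$ be open,
and let $\Psi\in{\rm C}^\omega(\cU\times\Lambda,E_0)$. Assume that $\partial_u\Psi(u,\kappa)$ is sectorial for all $(u,\kappa)\in\cU\times\Lambda$.
By a solution of
\begin{equation}\label{AP}
\frac{du}{dt}=\Psi(u,\kappa),\qquad u(0)=u_0,
\end{equation}
on an interval $I$ we mean one in ${\rm C}(I,\cU)\cap{\rm C}^1(I,E_0)$.
\begin{itemize}
\item[(a)] For each $(u_0,\kappa)\in\cU\times\Lambda$, $T>0$, and $\gamma\in(0,1)$, at most one solution on $[0,T]$ belongs to ${\rm C}^\gamma_\gamma((0,T],E_1)$.
\item[(b)] There are solutions $u(\cdot;u_0,\kappa)$ on intervals $[0,T_+(u_0,\kappa))$, $T_+(u_0,\kappa)\in(0,\infty]$, which for each fixed $\kappa$ form a semiflow on $\cU$.
That is, $\{(t,u_0):0\leq t<T_+(u_0,\kappa)\}$ is open in $[0,\infty)\times\cU$, the map $u$ is continuous on this set,
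and $u_1:=u(t;u_0,\kappa)$ satisfies $T_+(u_1,\kappa)=T_+(u_0,\kappa)-t$ and $u(\cdot;u_1,\kappa)=u(t+\cdot\,;u_0,\kappa)$.
\item[(c)] The set $\{(t,u_0,\kappa):0<t<T_+(u_0,\kappa)\}$ is open, and $u$ is real-analytic on it with values in $E_1$.
\end{itemize}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{MT}]
By \eqref{EP} and Theorem~\ref{T:G}, Theorem~\ref{T:L} applies with $E_1=W^s_p(\R)$, $E_0=W^{s-1}_p(\R)$, $\cU=\cO$, $\Lambda=(0,\infty)\times\R$, and
\[
\Psi(u,\kappa):=\kappa_1\Phi(u)+\kappa_2u'.
\]
Problem \eqref{EP} is the case $\kappa=(1,0)$.\medskip

\noindent{\em Well-posedness:}
Fix $\kappa\in\Lambda$ and $u_0\in\cO$.
We show that every solution $\tilde u$ of \eqref{AP} on an interval $[0,T]$ is a restriction of $u:=u(\cdot;u_0,\kappa)$.
Together with (b), this proves (i).

Choose $\gamma\in(0,\e)$, so that $s':=s-\gamma\in(1+1/p,s)$. The interpolation inequality
\[
\|v\|_{W^{s'}_p}\leq C\|v\|_{W^{s-1}_p}^\gamma\|v\|_{W^s_p}^{1-\gamma}
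\]
shows that $u$ and $\tilde u$ are $\gamma$-H\"older continuous in $W^{s'}_p(\R)$ on compact time intervals.
All our results hold with $s'$ in place of $s$, and by Theorem~\ref{T:INV} the map $\Phi$ for $s'$ extends the one for $s$.
Hence (a), applied with $s'$, gives $u=\tilde u$ wherever both are defined.

Suppose that $T\geq T_+:=T_+(u_0,\kappa)$.
As $t\nearrow T_+$ we then have $u(t)\to\tilde u(T_+)$ in $\cO$, while $T_+(u(t),\kappa)=T_+-t\to0$.
This contradicts the openness in (b). Thus $T<T_+$.\medskip

\noindent{\em Parabolic smoothing:}
Let $f=f(\cdot;f_0)$ and $T_+=T_+(f_0)$. The map $\Phi$ commutes with translations.
Hence $t\mapsto f(\kappa_1t,\cdot+\kappa_2t)$ is a solution of \eqref{AP} on $[0,T_+/\kappa_1)$ with initial value $f_0$.
By what we have just proved, it is a restriction of $u(\cdot;f_0,\kappa)$.
Fixing $t_0>0$ and choosing $\kappa=(t,\xi)/t_0$, we obtain
\[
G(t,\xi):=f(t,\cdot+\xi)=u\big(t_0;f_0,(t,\xi)/t_0\big),\qquad(t,\xi)\in(0,T_+)\times\R.
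\]
By (c), $G\in{\rm C}^\omega((0,T_+)\times\R,W^s_p(\R))$.
Evaluation at $x=0$ is a bounded functional on $W^s_p(\R)$, so $(t,\xi)\mapsto f(t,\xi)$ is real-analytic.
Finally, $\partial_x^jf(t)=\partial_\xi^jG(t,0)$ in the sense of distributions.
Thus $\partial_x^jf\in{\rm C}^\omega((0,T_+),L_p(\R))$ for all $j\geq0$, which completes the proof of (ii).
\end{proof}

\end{document}
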